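# Continuous replica-symmetry breaking in the Potts glass as the limit of states with bounded response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We restrict the variational principle for the free energy of the mean-field $p$-state Potts glass to color-symmetric states that are prepared from white noise with bounded response. For every integer $p\ge2$ and every temperature, we prove that the optimum is given by the Parisi functional on an enlarged class of order parameters, which need not be monotone. For $p=3$ and small $\tau=1-T>0$ we solve this problem. Its unique solution is the marginally stable state with continuous replica-symmetry breaking that Janiš and Klíč found as a formal series. This state therefore exists, but it is not the equilibrium one. Its value of $\beta f$ exceeds the equilibrium value by $\tau^5/40+O(\tau^6)$.

## I. Introduction

The mean-field theory of spin glasses rests on Parisi's replica-symmetry breaking (RSB), whose free energy was proved exact by Guerra and Talagrand [1]. Its order parameter is the distribution function $m$ of the overlap. In the Sherrington–Kirkpatrick model $m$ increases continuously over an interval, a fact that was established only recently [2].

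The Potts glass [3] has no spin-reflection symmetry and behaves differently. Gross, Kanter and Sompolinsky [4] predicted a one-step (1RSB) phase below the transition. Parisi formulas for this model were proved by Panchenko, by Bates and Sohn, and by Chen [5,6]. Janiš and Klíč [7] expanded the mean-field equations to fifth order in $\tau$ for $p<4$. They found a continuous solution that coexists with the stable 1RSB one for $p>p^*\approx2.82$. Since its free energy is higher, they proposed it as the equilibrium state. Their expansion is formal, however, and for $p>p^*$ its function $m$ decreases with the overlap. Two questions remain: does this solution exist, and which property of the $N$-spin system does it describe?

Non-monotone order parameters are known from optimization. Building on Refs. [8,9], El Alaoui, Montanari and Sellke [10] used them to express the energy reached by message passing in Ising models. Huang and Sellke [11] proved that Lipschitz algorithms do no better. At positive temperature, Refs. [9,12] construct solutions of the Thouless–Anderson–Palmer equations. Samplers based on stochastic localization [13] succeed at high temperature [14], and obstructions to them are known [15]. Relative-entropy thresholds for sampling have been studied in the continuous random energy model [16]. We know of no earlier formula for the optimal free energy, entropy included, of such procedures in the Potts glass.

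The aim of this paper is to derive such a formula and to answer both questions with it. Theorem 1 gives the formula for all $p$ and $T$. Theorem 2 constructs the continuous solution for $p=3$, the only integer with $p^*<p<4$, and shows that it is the unique optimizer. Theorem 3 determines its distance from equilibrium.

## II. Mean-field model

### A. Potts Hamiltonian and the Parisi functional

Let $d=p-1$, and let $e_1,\dots,e_p\in\mathbb R^d$ satisfy $e_A\cdot e_B=p\delta_{AB}-1$. Permutations of the colors act orthogonally on $\mathbb R^d$. They fix only the zero vector and commute only with multiples of $I$.

Each point $M$ of the simplex $\Delta=\mathrm{conv}\{e_A\}$ is the mean of a unique distribution on the $e_A$. We denote its entropy by $s(M)$. With $\phi(x)=\ln\sum_Ae^{e_A\cdot x}$ we have
$$s(M)=\inf_x[\phi(x)-x\cdot M],\qquad \operatorname{tr}\nabla^2\phi=d-|\nabla\phi|^2 .$$

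The Hamiltonian of $\sigma=(S_1,\dots,S_N)$ is
$$H(\sigma)=-\sum_{i<j}\Big(J_{ij}+\frac{J_0}N\Big)S_i\cdot S_j ,$$
and the same formula defines $H$ on $\Delta^N$. The $J_{ij}$ are independent centered Gaussians of variance $1/N$. They form a symmetric matrix $J$ with zero diagonal, which acts on $\mathbb R^{Nd}$ as $J\otimes I$. We take $J_0=-\beta p/2$ to suppress ferromagnetic order. The partition function is $Z$ and the Gibbs measure is $\mu$. We work with $\psi=-\beta f$, so a higher free energy means a lower $\psi$.

Let $\mathcal L$ be the set of Lipschitz functions $\lambda\ge0$ on $[0,\infty)$ with compact support, and put
$$m=1+\lambda',\qquad\text{that is,}\qquad\lambda(\theta)=\int_\theta^\infty(1-m).$$
The function $m$ need not be monotone, and it may leave $[0,1]$. Let $\Phi(\theta,x)$ solve
$$\partial_\theta\Phi+\tfrac12\big(\operatorname{tr}\nabla^2\Phi+m|\nabla\Phi|^2-d\big)=0, \tag{1}$$
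with $\Phi=\phi$ beyond the support of $\lambda$. Define
$$P(\lambda)=\frac{d\beta^2}4+\Phi(0,0)+\frac d{2\beta^2}\int_0^\infty\lambda\,d\theta . \tag{2}$$

Chen's Parisi formula [6, Theorem 1.2] states in this notation that
$$\psi_{\rm eq}:=\lim_{N\to\infty}\frac{\mathbb E\ln Z}N=\inf\big\{P(\lambda):\ m\text{ nondecreasing},\ 0\le m\le1,\ m=1\text{ for }\theta>\beta^2\big\}. \tag{3}$$
To match the conventions, take his covariance function to be $\xi(a)=\beta^2p^2|a|^2/2$ and let $\theta$ be $\beta^2$ times the overlap. His self-overlap correction is then our $J_0$ term, up to a constant.

We use the usual regularity properties of Eq. (1) [17]. Their constants depend only on bounds for $|m|$ and for the support of $\lambda$.

* $\Phi$ is convex and color invariant, $\nabla\Phi\in\Delta$, and $|\Phi-\phi|\le C$.
* All $x$-derivatives of $\Phi$ are bounded and Lipschitz in $\theta$.
* A change $\delta m$ changes $\Phi$ and each of its $x$-derivatives by at most $C\|\delta m\|_{L^1}$.

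The sign of $m$ does not affect these facts. For step functions $m$, the Cole–Hopf formula gives the first item, with convexity following from Hölder's inequality if $m>0$ and from Prékopa's theorem if $m<0$. Duhamel's formula and Gronwall's inequality give the second. The linear equation for the difference of two solutions gives the third. General $m$ follow by approximation in $L^1$.

### B. Free energy of states with bounded response

A *preparation* of duration $t_f$ is a map $F$ from paths $B:[0,t_f]\to\mathbb R^{Nd}$ to $\Delta^N$. It may depend on $J$ in any way. It is *symmetric* if it commutes with global color permutations. Its *response* is at most $L$ if
$$|F(B)-F(B')|\le L\sup_t|B_t-B'_t| .$$

We run $F$ on a standard Brownian motion and then draw the spins independently with means $F_i$. Call the resulting state $\nu_F$. With $M_t=\mathbb E_B[F\,|\,B_{\le t}]$, define
$$\mathcal G[F]=\mathbb E_B\Big[-\beta H(F)+\sum_is(F_i)+F\cdot B_{t_f}-\frac12\int_0^{t_f}\big(Nd-|M_t|^2\big)dt\Big]. \tag{4}$$
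The first two terms are the naive mean-field functional. The last two account for the entropy supplied by the noise. This is a version of the path-space variational bound used for diffusion samplers [18]. We write $\mathrm{KL}$ for relative entropy.

**Proposition 1.**

(i) Every preparation satisfies $\mathrm{KL}(\nu_F\|\mu)\le\ln Z-\mathcal G[F]$.

(ii) Let $\nu$ be a color-symmetric state whose susceptibility is at most $K$ in every field. That is, the tilted state $\nu_y\propto e^{y\cdot\sigma}\nu$ has covariance at most $KI$ for all $y\in\mathbb R^{Nd}$. Then for every $t_f$ there is a symmetric preparation with response at most $Ke^{Kt_f}$ and
$$\mathcal G[F]\ge\ln Z-\mathrm{KL}(\nu\|\mu)-C(1+\|J\|)N/t_f .$$

*Proof.* (i) Compare the joint law of $(B,\sigma)$ with $\mu(\sigma)$ times Wiener measure times
$$\exp\Big[\int(\sigma-M_t)\cdot dB_t-\frac12\int|\sigma-M_t|^2dt\Big].$$
The second law is a probability measure with spin marginal $\mu$. Since $H$ is multilinear and $\mathbb E[\sigma|B_{\le t}]=M_t$, the relative entropy of the two laws equals $\ln Z-\mathcal G[F]$. Passing to marginals can only decrease it.

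(ii) We use stochastic localization [13]. Solve $dy=\langle\sigma\rangle_{\nu_y}dt+dB$ and let $F=\langle\sigma\rangle_{\nu_y}$ at time $t_f$. Gronwall's inequality bounds the response. The process $y_t$ has the law of $t\sigma+B_t$ with $\sigma\sim\nu$. Moreover $dM=\Gamma\,dB$, where $\Gamma$ is the covariance of $\nu_{y_t}$, so $\operatorname{tr}\Gamma=Nd-|M|^2$.

The last two terms of Eq. (4) thus add up to $\frac12\int\mathbb E\operatorname{tr}\Gamma\,dt$. This is the mutual information of $\sigma$ and $y_{t_f}$ [19]. The term $\mathbb E\sum_is(F_i)$ is at least the conditional entropy of $\sigma$. Together they are at least the entropy of $\nu$. Finally, $\mathbb E_BH(F)$ differs from $\langle H\rangle_\nu$ by at most $C(1+\|J\|)\mathbb E\operatorname{tr}\Gamma_{t_f}$. The estimator $y_t/t$ shows that $\mathbb E\operatorname{tr}\Gamma_t\le Nd/t$. ∎

Let $\psi_N(L)=N^{-1}\mathbb E\sup_F\mathcal G[F]$, where $F$ runs over symmetric preparations with duration and response at most $L$. Proposition 1 with $\nu=\mu$ and $K=Nd$ gives $\psi_N(L)\to N^{-1}\mathbb E\ln Z$ as $L\to\infty$. Taking $L\to\infty$ before $N\to\infty$ therefore yields $\psi_{\rm eq}$. The opposite order of limits yields the following.

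**Theorem 1.** For every integer $p\ge2$ and every $\beta>0$,
$$\lim_{L\to\infty}\liminf_{N\to\infty}\psi_N(L)=\lim_{L\to\infty}\limsup_{N\to\infty}\psi_N(L)=\inf_{\lambda\in\mathcal L}P(\lambda)=:\psi_{\rm br}.$$
The value $\psi_{\rm br}$ is reached to any fixed accuracy by an iteration with an $N$-independent number of multiplications by $J$.

The upper and lower bounds are proved in Appendices A and B.

### C. Stationarity equations and a dual representation

Let $W$ be a Brownian motion in $\mathbb R^d$. The local field solves
$$dh=m\nabla\Phi(\theta,h)\,d\theta+dW,\qquad h_0=0 .$$
Write $\Phi_k=\nabla^k\Phi(\theta,h_\theta)$, and let $\|\Phi_k\|$ be the Euclidean norm of this tensor. The magnetization $M^\lambda=\Phi_1$ is a martingale with $dM^\lambda=\Phi_2\,dW$. Put
$$q=\frac{\mathbb E|\Phi_1|^2}d,\qquad \chi=\frac{\mathbb E\operatorname{tr}\Phi_2}d,\qquad a=\frac{\mathbb E\|\Phi_3\|^2}d,\qquad b=\frac{\mathbb E\operatorname{tr}\Phi_2^3}d .$$
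Differentiating Eq. (1) and applying Itô's formula gives
$$q'=\frac{\mathbb E\|\Phi_2\|^2}d,\qquad q''=a-2mb,\qquad \chi'=-mq', \tag{5}$$
$$a'=\frac1d\mathbb E\big[\|\Phi_4\|^2-6m\,\Phi_{ik}\Phi_{kjl}\Phi_{ijl}\big],\qquad b'=\frac3d\mathbb E\big[\Phi_{ik}\Phi_{kjl}\Phi_{ijl}-m\operatorname{tr}\Phi_2^4\big], \tag{6}$$
where repeated component indices are summed. Since $\chi=1-q$ beyond the support of $\lambda$,
$$\chi(\theta)=1-q(\theta)-\int_\theta^\infty(1-m)q',\qquad q'(0)=\chi(0)^2 . \tag{7}$$
The second identity holds because $\nabla^2\Phi(0,0)$ is a multiple of $I$. On bounded intervals, $q',a,b$ and the averages in Eq. (6) are Lipschitz in $m\in L^1$, by the regularity of $\Phi$ and Gronwall's inequality.

The *stability function* is $\kappa_\lambda=\beta^{-2}-q'$. Marginal stability means $\kappa_\lambda=0$.

The next lemma is a martingale representation in the spirit of Refs. [10,20]. Let $M=\int u\,dW$ be any martingale with values in $\Delta$. Set $q_M=\mathbb E|M|^2/d$ and
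$$V[M]=\mathbb Es(M_Y)+\int_0^Y\Big[\mathbb E\operatorname{tr}u-\frac d2(1-q_M)\Big]d\theta .$$

**Lemma 1.** If $\lambda\in\mathcal L$ is supported in $[0,Y]$, then
$$P(\lambda)\ge\frac{d\beta^2}4+V[M]+\frac d2\int\lambda\,(\beta^{-2}-q_M')\,d\theta , \tag{8}$$
with equality for $M=M^\lambda$. Consequently the derivative of $P$ along a direction $\delta\lambda$ is $\frac d2\int\delta\lambda\,\kappa_\lambda$.

*Proof.* For small $\epsilon>0$ let
$$\Psi(\theta,M)=\min_x\big[\Phi(\theta,x)+\tfrac\epsilon2|x|^2-x\cdot M\big],$$
and let $U=\nabla^2\Phi+\epsilon I$ at the minimizer. For $M\in\Delta$ we have $\Phi-x\cdot M\ge-C$. The minimizer therefore satisfies $|\epsilon x|\le C\sqrt\epsilon$, and
$$\nabla_M^2\Psi=-U^{-1},\qquad \partial_\theta\Psi=-\tfrac12\big(\operatorname{tr}U+m|M|^2-d\big)+O(\sqrt\epsilon). \tag{9}$$
Also $\Psi(0,0)\le\Phi(0,0)$ and $\Psi(Y,\cdot)\ge s$. Itô's formula and the inequality $\operatorname{tr}U+\operatorname{tr}U^{-1}uu^T\ge2\operatorname{tr}u$ give, as $\epsilon\to0$,
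$$\Phi(0,0)\ge\mathbb Es(M_Y)+\int_0^Y\Big[\mathbb E\operatorname{tr}u+\frac d2(mq_M-1)\Big]d\theta . \tag{10}$$
Integrating $\lambda'q_M$ by parts yields Eq. (8).

For $M=M^\lambda$ we have $\phi(h_Y)=s(M_Y)+M_Y\cdot h_Y$, together with
$$\mathbb E\phi(h_Y)=\Phi(0,0)+\frac d2\int_0^Y(mq+1),\qquad \mathbb EM_Y\cdot h_Y=\int_0^Y(\mathbb E\operatorname{tr}u+dmq).$$
These identities give equality in Eq. (10). It follows that $P(\lambda+\delta\lambda)-P(\lambda)$ lies between $\frac d2\int\delta\lambda\,\kappa_\lambda$ and $\frac d2\int\delta\lambda\,\kappa_{\lambda+\delta\lambda}$. Continuity of $\kappa$ gives the derivative. ∎

## III. Asymptotic solution near the critical temperature

In this section $p=3$ and $d=2$. We will need the values
$$\nabla^2\phi(0)=I,\qquad \frac{\|\nabla^3\phi(0)\|^2}d=1,\qquad \frac{\|\nabla^4\phi(0)\|^2}d=3 . \tag{11}$$
These derivatives are the cumulants of a uniformly distributed spin. For general $p$, the scalar products $e_A\cdot e_B$ give $p-2$ and $p^2-6p+12$ for the last two.

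If $|m|\le1$ and $\lambda$ is supported in $[0,X]$ with $X\le1$, then $\nabla^k\Phi=\nabla^k\phi+O(X)$. By Itô's formula, each average in Eqs. (5) and (6) then equals its value for $\phi$ at $x=0$, up to $O(\theta+X)$.

### A. Replica-symmetric solution

For $\lambda=0$ the field $h_\theta$ has the law of $\theta S+W_\theta$, with $S$ a uniform spin. Denote the corresponding $q'(\theta)$ by $\Lambda(\theta)$. We have $\Lambda(0)=1$ and $\Lambda(\infty)=0$. The following bound controls large overlaps, which an expansion cannot reach. It implies the inequality $q(\theta)<\theta$, known from Sly's work on reconstruction [21].

**Lemma 2.** $\Lambda(\theta)<1$ for all $\theta>0$.

*Proof.* Let $A_\pm=e^{\phi(\pm x)}$. The three numbers $e^{e_A\cdot x}$ have elementary symmetric functions $A_+$, $A_-$ and $1$. In particular $A_\pm^2\ge3A_\mp$. In terms of the probabilities $\pi_A=e^{e_A\cdot x}/A_+$,
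$$\tfrac12\|\nabla^2\phi(x)\|^2=\tfrac92\Big[\sum\pi_A^2-2\sum\pi_A^3+\big(\sum\pi_A^2\big)^2\Big]=\frac{18A_-^2}{A_+^4}-\frac{27}{A_+^3}.$$

The density of $h_\theta$ relative to $W_\theta$ is proportional to $A_+$. Pairing $x$ with $-x$, we see that it suffices to show, for $x\ne0$,
$$A_++A_--18\Big(\frac{A_-^2}{A_+^3}+\frac{A_+^2}{A_-^3}\Big)+27\Big(\frac1{A_+^2}+\frac1{A_-^2}\Big)>0 .$$
By symmetry we may take $A_+=A$ and $A_-=rA$ with $r\ge1$, so that $A\ge3r$. The left side multiplied by $A^2$ is
$$g(A)=(1+r)A^3-18(r^2+r^{-3})A+27(1+r^{-2}).$$
We have $g(3r)=27(r^4-r^3+1-r^{-2})\ge0$. For $A\ge3r$ we also have $g'(A)\ge54r^2-36r^2>0$. Hence $g>0$ unless $r=1$ and $A=3$, which means $x=0$. ∎

For $T\ge1$ we thus have $\kappa_0\ge0$. By Lemma 1, $\psi_{\rm br}=\psi_{\rm eq}=P(0)$ in this range.

### B. Continuous replica-symmetry breaking

**Theorem 2.** For all sufficiently small $\tau=1-T>0$, the functional $P$ has a unique minimizer $\lambda_c$ in $\mathcal L$. Its support is an interval $[0,X]$ with $X=2\tau+O(\tau^2)$. On this interval
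$$q(\theta)=\frac\theta{\beta^2},\qquad m=\frac a{2b}=\frac12+O(\tau),\qquad m'=-\frac34+O(\tau). \tag{12}$$
For $\theta>X$ we have $m=1$ and $\kappa_{\lambda_c}>0$.

The relations $q'=\beta^{-2}$ and $m=a/2b$ are the marginality condition and the equation for $m$ in Ref. [7]. The parameter along the hierarchy used there is $1-\theta/X$.

*Proof. Existence.* Equation (1) does not contain $\beta$. We can therefore fix a small $X$ first and determine the temperature afterwards.

Consider the continuous functions $m$ on $[0,X]$ with $|m-\frac12|\le\frac14$, extended by $1$ beyond $X$. By Eq. (11), $a=1+O(X)$ and $b=1+O(X)$ on $[0,X]$. The map $m\mapsto a/2b$ thus sends this set into itself. Because $\|\delta m\|_{L^1}\le X\|\delta m\|_\infty$, it is a contraction with constant $O(X)$.

Let $m_X$ be its fixed point. The same Lipschitz estimate gives
$$\|m_X-m_{X'}\|_{L^1}\le|X-X'|+CX\|m_X-m_{X'}\|_{L^1}\qquad(X<X'),$$
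so $m_X$ depends continuously on $X$.

By Eq. (5), $q''=0$ on $[0,X]$, and therefore $q'=\chi(0)^2$ there. We choose $T=\chi(0)$, which makes $\kappa=0$ on $[0,X]$. Equation (7) gives $T=1-X/2+O(X^2)$. By continuity, every small $\tau>0$ is obtained in this way.

Equations (6) and (11) give $a'=3-3+O(\tau)$ and $b'=\frac32+O(\tau)$. Hence $m'=(a'-2mb')/2b=-\frac34+O(\tau)$.

*Stability beyond $X$.* For $\theta>X$ we have $\kappa'=2b-a=1+O(\theta)$. Thus $\kappa>0$ on $(X,\theta_0]$, for some $\theta_0>0$ independent of $\tau$.

The drift of $h$ differs from that for $\lambda=0$ only on $[0,X]$, and only by a bounded amount. By Girsanov's theorem and Pinsker's inequality, the two path laws are within $O(\sqrt X)$ in total variation. Hence $q'=\Lambda+O(\sqrt\tau)$ uniformly for $\theta>X$. Lemma 2 gives $\sup_{\theta\ge\theta_0}\Lambda<1$. So $\kappa>0$ on $[\theta_0,\infty)$ as well.

*Optimality.* Let $\zeta$ be continuous on $[0,X]$ and zero elsewhere, with $\int\zeta=0$ and $|\zeta|\le\frac12$. Put $\rho(\theta)=\theta-\int_0^\theta\zeta$. We insert the time-changed martingale $\tilde M_\theta=M^{\lambda_c}_{\rho(\theta)}$ into Eq. (8).

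Its volatility is $\sqrt{1-\zeta}\,\Phi_2(\rho)$, and $\beta^{-2}-q'_{\tilde M}=\zeta/\beta^2$ on $[0,X]$. Changing variables in $V[M^{\lambda_c}]$ gives
$$V[\tilde M]-V[M^{\lambda_c}]=d\int_0^X\Big[\chi(\rho)\big(\sqrt{1-\zeta}-1+\zeta\big)-\tfrac12\big(1-q(\rho)\big)\zeta\Big]d\theta .$$
By Eq. (7), $\chi=1-q-\lambda_c/\beta^2$ on $[0,X]$. Also $\int\lambda_c\kappa_{\lambda_c}=0$. Expanding the square root and setting $d=2$, we obtain for every $\lambda\in\mathcal L$
$$P(\lambda)-P(\lambda_c)\ge\frac1{\beta^2}\int_0^X\big[\lambda-\lambda_c(\rho)\big]\zeta-\frac{1+O(\tau+\|\zeta\|_\infty)}4\int_0^X\zeta^2+\int_X^\infty\lambda\,\kappa_{\lambda_c}. \tag{13}$$

The choice $\zeta=0$ shows that $\lambda_c$ is a minimizer. It also shows that every minimizer $\lambda$ vanishes beyond $X$. Small $\zeta$ of either sign then show that $\lambda-\lambda_c$ is constant on $[0,X]$. The constant is zero because both functions vanish at $X$. ∎

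### C. 1RSB solution and the distance from equilibrium

**Theorem 3.** As $\tau\downarrow0$,
$$\psi_{\rm eq}-\psi_{\rm br}=\frac{\tau^5}{40}+O(\tau^6). \tag{14}$$

*Proof.* Let $\omega(\theta)=(\theta-X/2)^2-X^2/12$. On $[0,X]$ this polynomial is orthogonal to affine functions, and $\int_0^X\omega^2=X^5/180$. By Eq. (12),
$$\lambda_c=\ell-\tfrac38\omega+O(\tau^3)\quad\text{on }[0,X],$$
where $\ell$ is affine with slope $-\frac12+O(\tau)$.

*Lower bound.* Every $\lambda$ admitted in Eq. (3) is convex. Subtracting its chord through the two zeros of $\omega$ shows that $\int_0^X\lambda\omega\ge0$.

Take $\zeta=\frac34\omega$ in Eq. (13). Then $\zeta=O(\tau^2)$ and $\rho-\theta=O(\tau^3)$. Uniformly over convex $\lambda$,
$$P(\lambda)-P(\lambda_c)\ge\Big(\frac9{32}-\frac9{64}\Big)\int_0^X\omega^2-O(\tau^6)=\frac{X^5}{1280}-O(\tau^6).$$

*Upper bound.* Take $\lambda_1=\max(\ell,0)$. This is a 1RSB order parameter, and it is admitted in Eq. (3). Since $\ell(X)=X^2/16+O(\tau^3)$, its support is $[0,X_1]$ with $0<X_1-X=O(\tau^2)$.

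The difference $\delta\lambda=\lambda_1-\lambda_c$ equals $\frac38\omega+O(\tau^3)$ on $[0,X]$. It is $O(\tau^2)$ on $[X,X_1]$, and $\|\delta\lambda'\|_{L^1}=O(\tau^2)$.

Consider the segment $\lambda_c+r\,\delta\lambda$ with $0\le r\le1$. On $[0,X_1]$ the functions $q',a,b$ equal $1+O(\tau)$, and they change by $O(\tau^2)$ along the segment. By Eq. (7), $\chi(0)$ changes by $-r\,\delta\lambda(0)+O(\tau^3)$. Hence $\kappa(0)$ changes by $2r\,\delta\lambda(0)+O(\tau^3)$. By Eq. (5), $\kappa'$ changes by $2r\,\delta\lambda'\,(1+O(\tau))+O(\tau^2)$. Integration gives
$$\kappa_{\lambda_c+r\delta\lambda}=\kappa_{\lambda_c}+2r\,\delta\lambda+O(\tau^3)\quad\text{on }[0,X_1].$$

The function $\kappa_{\lambda_c}$ vanishes on $[0,X]$ and is $O(\tau^2)$ on $[X,X_1]$. Integrating the derivative from Lemma 1 over $r$, we find
$$P(\lambda_1)-P(\lambda_c)=\int\delta\lambda^2+O(\tau^6)=\frac{X^5}{1280}+O(\tau^6).$$
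Inserting $X=2\tau+O(\tau^2)$ in both bounds proves Eq. (14). ∎

Proposition 1 and Theorem 1 turn this into a statement about the Gibbs measure.

**Corollary.** Let $p=3$ and let $\tau>0$ be small.

(i) An iteration with a bounded number of multiplications by $J$ produces a state $\nu$ with
$$\limsup_NN^{-1}\mathbb E\,\mathrm{KL}(\nu\|\mu)\le\tau^5/40+O(\tau^6).$$

(ii) Every sequence of color-symmetric states whose susceptibility is bounded uniformly in $N$, $J$ and the field satisfies
$$\liminf_NN^{-1}\mathbb E\,\mathrm{KL}(\nu\|\mu)\ge\tau^5/40-O(\tau^6).$$

## IV. Discussion and conclusions

The continuous solution of the three-state Potts glass exists as an exact solution of the mean-field equations. Equation (14) agrees with the formal result of Ref. [7],
$$\beta(f_c-f_{\rm 1RSB})\simeq\frac{(p-1)(7p^2-24p+12)^2\,\tau^5}{720(4-p)^5},$$
evaluated at $p=3$. The interpretation is different, however. Equilibrium maximizes the free energy only over nondecreasing $m$, and to fifth order a 1RSB state attains that maximum. The continuous solution maximizes it over the whole class $\mathcal L$. It describes the best free energy attainable when the thermodynamic limit is taken before the bound on the response is removed.

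This also gives a meaning to $p^*$. With the cumulants for general $p$, Eq. (6) gives the slope $m'=-(7p^2-24p+12)/4$ at the transition. It changes sign at $p^*=(12+2\sqrt{15})/7$. A negative slope is what separates $\psi_{\rm br}$ from $\psi_{\rm eq}$ in Theorem 3. We make no rigorous claim for noninteger $p$.

Theorem 1 is not restricted to the critical region or to $p<4$. By Lemma 1, for any $p$ the paramagnetic value $P(0)$ is attained with bounded response exactly when $T^2\ge\sup_\theta\Lambda(\theta)$. Since $\Lambda'(0)=p-4$, this threshold lies strictly above $T=1$ for $p\ge5$. Related conditions limit particular localization samplers in other models [15]. Here the obstruction applies to all symmetric preparations with bounded response, and its cost is given by Eq. (2).

The upper bound concerns the functional $\mathcal G$, or the true free energy of states with bounded susceptibility. It is not a hardness result for all polynomial-time algorithms. We have not considered preparations that break the color symmetry. The form of the minimizer at low temperatures remains open.

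## Appendix A: Upper bound in Theorem 1

We use the Legendre transform $\Psi$ as a potential, as is done for Hessian ascent in Ref. [22]. The couplings enter only through one inequality.

For an $Nd\times Nd$ matrix $\Gamma$, let $\bar D=N^{-1}\sum_i(\Gamma\Gamma^T)_{ii}$ be the average of the diagonal $d\times d$ blocks of $\Gamma\Gamma^T$. For a block-diagonal matrix $U$, let $\bar U=N^{-1}\sum_iU_i$.

**Lemma 3.** Fix $\epsilon$ and $L$. There is a function $\mathcal E_N(J)$ with $\mathbb E\mathcal E_N\le o(N)$ such that
$$\beta\operatorname{tr}J\Gamma\Gamma^T+2\operatorname{tr}\Gamma-\operatorname{tr}U^{-1}\Gamma\Gamma^T\le N\beta^2\operatorname{tr}\bar U\bar D+N\operatorname{tr}\bar U+\mathcal E_N \tag{A1}$$
for all $\Gamma$ with $\|\Gamma\|\le L$ and all block-diagonal $U$ with $\epsilon I\le U_i\le\epsilon^{-1}I$.

*Proof.* We may add the usual Gaussian diagonal to $J$, since its norm is $o(1)$. Fix $U$ and a coordinate vector $v$. For $x\in\mathbb R^{Nd}$ with $|x|\le L$, put $R(x)=\sum_ix_ix_i^T$ and
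$$k(x)=\beta x^TJx+2v\cdot x-x^TU^{-1}x-\beta^2\operatorname{tr}\bar UR(x).$$

On a level set $R(x)=R$, compare $x^TJx$ with $2N^{-1/2}\sum_ig_i\cdot R^{1/2}x_i$, where the $g_i$ are standard Gaussian vectors. The mean squared increment of the second process between $x$ and $x'$ exceeds that of the first by
$$\frac4N\Big\|R-\sum_ix_ix_i'^T\Big\|^2\ge0 .$$
Apply the Sudakov–Fernique inequality, drop the constraint on $x$, and complete the square. This gives
$$\mathbb E\max_{R(x)=R}k\le\mathbb E\sum_i\Big|U_i^{1/2}\Big(v_i+\frac{\beta R^{1/2}g_i}{\sqrt N}\Big)\Big|^2-\beta^2\operatorname{tr}\bar UR=v^TUv .$$

The maximum has Gaussian fluctuations of order $N^{-1/2}$. By the polar decomposition of $x$, it is Lipschitz in $R^{1/2}$ with constant $C(1+\|J\|)$. A finite net of values of $R$ therefore gives $\mathbb E\max_{|x|\le L}k\le v^TUv+o(1)$, uniformly in $U$ and $v$.

Apply this to each column of $\Gamma$, with the corresponding $v$, and sum. For fixed $U$, the supremum over $\Gamma$ of the excess in Eq. (A1) then has expectation at most $o(N)$.

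This supremum is an $O(1)$-Lipschitz function of the standard Gaussians $\sqrt NJ_{ij}$. Indeed, the matrix with entries $\operatorname{tr}(\Gamma\Gamma^T)_{ij}$ has Frobenius norm at most $dL^2\sqrt N$. Changing every $U_i$ by at most $\eta$ changes the supremum by $O(\eta N)$. An $\eta$-net of the matrices $U$ has $e^{O(N)}$ elements, so maximizing over it adds only $O(\sqrt N)$ in expectation. Let $N\to\infty$ and then $\eta\to0$. ∎

Now fix $\lambda\in\mathcal L$, the couplings $J$, and a symmetric preparation with duration and response at most $L$. The error terms below are uniform in the preparation.

Symmetry gives $M_0=0$. The Clark–Ocone formula gives $dM=\Gamma\,dB$ with $\|\Gamma\|\le L$, so that $\mathbb E_BF\cdot B_{t_f}=\int\mathbb E_B\operatorname{tr}\Gamma\,dt$. By the Gaussian Poincaré inequality, the $J_0$ term in $\mathcal G$ is $O(1)$, and we drop it.

The matrix $Q_t=N^{-1}\sum_iM_{t,i}M_{t,i}^T$ has mean $q(t)I$ by symmetry, with $0\le q'\le L^2$. Its variance is $O(1/N)$, again by the Poincaré inequality. We introduce the clock
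$$\theta(t)=t+\beta^2q(t).$$
Assume first that $\theta(t_f)$ lies beyond the support of $\lambda$, so that $s\le\Psi(\theta(t_f),\cdot)$.

Apply Itô's formula to $\frac\beta2M^TJM+\sum_i\Psi(\theta(t),M_i)$, with $U_i=U(\theta(t),M_{t,i})$. Equations (9) and (A1) give
$$\begin{aligned}\frac{\mathcal G}N\le{}&\Phi(0,0)+\frac{\beta^2}2\,\mathbb E_B\!\int\operatorname{tr}\bar U(\bar D-q'I)\,dt+\frac d2\int\big[(1-mq)\,d\theta-(1-q)\,dt\big]\\&+\frac{t_f\mathcal E_N}{2N}+O(\sqrt\epsilon)+o(1).\end{aligned} \tag{A2}$$

The first integral is $o(1)$. To see this, note that $Q_t-\int_0^t\bar D$ is a martingale of variance $O(1/N)$. Hence $\int_0^t(\bar D-q'I)$ is $O(N^{-1/2})$ in $L^2$. Also $\mathbb E_B\|\bar U_t-\bar U_{t'}\|\le C_\epsilon|t-t'|^{1/2}$. Freezing $\bar U$ on intervals of length $\eta$ bounds the integral by $C_\epsilon(\sqrt\eta+\eta^{-1}N^{-1/2})$.

In the second integral we substitute $dt=d\theta-\beta^2dq$ and integrate by parts. That term becomes
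$$\frac d2\int\lambda\,dq+\frac{d\beta^2}2\int(1-q)\,dq\le\frac d{2\beta^2}\int\lambda\,d\theta+\frac{d\beta^2}4 ,$$
where we used $\lambda\ge0$ and $\beta^2dq\le d\theta$.

If $\theta(t_f)$ does not lie beyond the support of $\lambda$, we continue $M$ until it does. We use $dM_i=\Gamma_i\,dB_i$, where $\Gamma_i$ is the covariance of a single spin with mean $M_i$. The drift of $s(M_i)$ is $-\frac12\operatorname{tr}\Gamma_i$, and $\operatorname{tr}J\Gamma\Gamma^T=0$. The continuation therefore leaves $\mathcal G$ unchanged. On the added interval, the inequalities $2\operatorname{tr}\Gamma-\operatorname{tr}U^{-1}\Gamma\Gamma^T\le\operatorname{tr}U$ and $\theta'\ge1$ give the same bound without the first integral of Eq. (A2).

Average over $J$, let $N\to\infty$, and then let $\epsilon\to0$. We obtain $\limsup_N\psi_N(L)\le P(\lambda)$ for every $L$ and every $\lambda\in\mathcal L$. The trivial preparation shows in particular that $\inf P\ge\ln p$.

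## Appendix B: Lower bound in Theorem 1

We adapt incremental message passing [9,10], adding fresh noise at each step. The fields generated by $J$ produce energy, and the fresh noise produces entropy.

*A single-site martingale.* Fix $Y=n\delta$. Minimize $P$ over those $\lambda\in\mathcal L$ that are piecewise linear with nodes $k\delta$ and vanish beyond $Y$. A minimizer $\lambda$ exists, because Eq. (8) with $M=0$ shows that $P$ is coercive on this finite-dimensional cone.

Let $M=M^\lambda$. Stationarity under rescaling of $\lambda$ gives $\int\lambda\kappa_\lambda=0$. By Lemma 1,
$$\frac{d\beta^2}4+V[M]=P(\lambda)\ge\inf P . \tag{B1}$$
Let $q_k$ be the average of $q$ over $[(k-1)\delta,k\delta]$, and set $q_0=0$. Adding a hat function at any node cannot decrease $P$. This gives
$$\alpha_k:=\beta^2(q_k-q_{k-1})\le\delta,\qquad 1\le k\le n . \tag{B2}$$

The variable $M_Y$ is a Lipschitz and color-equivariant function of the path $W$. Replace it by
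$$G=(1-\eta)\,\mathbb E[M_Y\,|\,W\text{ on a fine grid}],$$
and replace $M_\theta$ by $\mathbb E[G|W_{\le\theta}]$. We keep the notation $q,q_k,\alpha_k$ for the new martingale. For small $\eta$ and a sufficiently fine grid, Eq. (B2) becomes strict, and Eq. (B1) holds up to an arbitrarily small error.

Choose $\theta_k\in[(k-1)\delta,k\delta]$ with $q(\theta_k)=q_k$. Add these points and the nodes $k\delta$ to the grid. The grid values of $W$ are linear in the increments $w^k=W_{k\delta}-W_{(k-1)\delta}$ and in an independent finite family $\xi$ of standard Gaussian vectors, which describes the Brownian bridges. Thus
$$M_{\theta_k}=f_k(\xi,w^1,\dots,w^k),\qquad G=f_{n+1}(\xi,w^1,\dots,w^n),$$
with Lipschitz equivariant functions $f_k$. The martingale property and symmetry give $\mathbb Ef_jf_k^T=q_jI$ for $j\le k$ and $j\le n$.

*The preparation.* We read $\xi$ at every site from the rescaled increments of $B$ on $[0,\eta]$. Let $B^1,\dots,B^n$ be the increments of $B$ on the following intervals, whose lengths are $\delta-\alpha_{k-1}$ with $\alpha_0=0$. Starting from $z^{-1}=z^0=0$, iterate
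$$w^k=B^k+\beta(z^{k-1}-z^{k-2}),\qquad z^k=Jf^k-\sum_{j<k}c_{kj}f^j .$$
Here $f^k$ is $f_k$ applied at each site. The output is $F=f^{n+1}$.

We use the state-evolution theorem [23] (see also Proposition 2.1 of Ref. [9]). It states that, for Lipschitz $f_k$, site averages of pseudo-Lipschitz functions of $(\xi,B^k,z^k)$ converge in probability to their expectations under a Gaussian law. Under this law the $z^k$ are centered and independent of $(\xi,B)$, with covariances $\mathbb Ez^j(z^k)^T=\mathbb Ef_jf_k^T$. The Onsager coefficients must be chosen as $c_{kj}=\mathbb E\,\partial f_k/\partial z^j$ under the same law. The theorem is unaffected by the missing diagonal of $J$, whose norm is $o(1)$.

By induction, the increments $\beta(z^k-z^{k-1})$ are independent in the limit, with covariances $\alpha_kI$. The $w^k$ are therefore independent with covariance $\delta I$, as required. Symmetry makes each $c_{kj}$ a scalar, so $F$ is symmetric. On the event $\|J\|\le3$ its response is bounded independently of $N$. Off this event, whose probability tends to zero, we use $F=0$.

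*Its value.* Perform one more step of the iteration, with input $F$, and write $c_j=c_{n+1,j}$ for $j\le n-1$. Gaussian integration by parts gives
$$\frac{F^TJF}N\to\mathbb EG\cdot z^{n+1}+d\sum_jc_jq_j=2d\sum_jc_jq_j=2\,\mathbb EG\cdot z^{n-1}.$$
The $J_0$ term is again negligible. Since $\beta z^{n-1}+\sum_kB^k=W_Y$,
$$N^{-1}\mathbb E\big[-\beta H(F)+F\cdot B_{t_f}\big]\to\mathbb EG\cdot W_Y+O(\sqrt\eta).$$
Note that $\mathbb EG\cdot W_Y$ is the term $\int\mathbb E\operatorname{tr}u$ in $V$.

During the $k$th interval the vector $f^{k-1}$ is already known (with $f^0=0$). Conditional expectation is the best predictor, so the $N$-site martingale satisfies
$$\mathbb E|M_t|^2\ge\mathbb E|F|^2-\mathbb E|F-f^{k-1}|^2=Nd\,q_{k-1}+o(N).$$
Collecting the terms of Eq. (4), and using Eq. (B2) in the second line, we find
$$\begin{aligned}\liminf_N\frac{\mathbb E\mathcal G}N&\ge V-\frac{d\delta}2+\frac{d\beta^2}2\sum_{k=1}^{n-1}(q_k-q_{k-1})(1-q_k)-O(\sqrt\eta)\\&\ge V+\frac{d\beta^2}4\big[1-(1-q_{n-1})^2\big]-\frac{3d\delta}4-O(\sqrt\eta).\end{aligned} \tag{B3}$$

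It remains to show that $q_{n-1}\to1$. By Eq. (B1) and Appendix A, $V$ is bounded below independently of $Y$. On the other hand, the Cauchy–Schwarz inequality gives
$$V\le\ln p+d\sqrt Y-\frac d2(Y-\delta)(1-q_{n-1}).$$
Hence $1-q_{n-1}=O(Y^{-1/2})$. Take $Y$ large, then $\delta$ and $\eta$ small. By Eq. (B1), the right side of Eq. (B3) is then at least $\inf P$ minus an arbitrarily small error. This completes the proof of Theorem 1. ∎
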